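\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb,latexsym}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{pf}{\par\noindent\textbf{Proof}~}{\hfill$\Box$\par\medskip}
\def\eps{\varepsilon}
\def\D{\mathcal{D}}
\def\LL{\mathcal{L}}
\def\W{\mathcal{W}}
\def\re{\mathrm{Re}\,}

\title{Sharp stability and convergence thresholds for the linear boundary
condition in the multi-asset Black--Scholes PDE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The linear boundary condition sets the second derivative of an option value
to zero where the computational domain is truncated. For one asset it is
known to be essentially harmless. We treat any number of correlated assets,
with the standard central finite difference discretization on smooth
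non-uniform grids, and find a different answer. The discretization is stable
in the maximum norm if and only if no correlation is positive. Otherwise the
norm of the solution operator grows like $h^{-\gamma}$ in the mesh width $h$,
up to a possible logarithmic factor, where $\gamma$ is given by exit exponents
of Brownian motion from orthants. The same $\gamma$ is the critical H\"older
exponent of the payoff for convergence. With two assets every Lipschitz payoff
gives convergence. With three assets on a cube, for almost all correlations
above $\frac12$, the computed price of a call on the minimum is unbounded as
$h\to0$. We show that switching off the mixed derivatives near the boundary
restores stability, and we extend the results to damped $\theta$-methods.
\end{abstract}

\section{Introduction}\label{intro}

Option valuation PDEs are posed on unbounded domains, which must be truncated
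for a numerical solution. A standard choice on the artificial boundary is the
linear boundary condition, because it needs no information about the payoff;
see e.g.\ \cite{TR00}. Its discretization violates the discrete maximum
principle, and this raises the question whether it is safe to use.

For one asset, Windcliff, Forsyth \& Vetzal \cite{WFV04} verified a necessary
condition for stability. In 't Hout \& Volders \cite{HV14} analyzed a variant
of that discretization. They proved that its solution operator grows like the
inverse mesh width, and that this growth generally does not affect
convergence. They left open the discretization of \cite{WFV04} and
multi-dimensional PDEs. For several assets we know only of numerical studies,
such as \cite{J15} and \cite{H19}; the latter points to difficulties with the
correlation term at the far corner. For the two-dimensional transport
equation, Benoit \& Coulombel \cite{BC24} proved $\ell^2$-stability of the
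Lax--Wendroff scheme with linear extrapolation in a quarter-plane. The present
paper answers the stability and convergence questions for the Black--Scholes
PDE in every dimension.

Let $r\ge0$ and $\sigma_1,\ldots,\sigma_d>0$, let $R=(\rho_{il})$ be a
positive definite correlation matrix, and put
$a_{il}=\frac12\rho_{il}\sigma_i\sigma_l$. On $\Omega=\prod_i[0,S_i]$ consider
\begin{equation}\label{BS}
u_t=\sum_{i,l=1}^d a_{il}\,s_is_l\,u_{s_is_l}+r\sum_{i=1}^d s_iu_{s_i}-ru
\quad(0<t\le T),\qquad u(\cdot,0)=f,
\end{equation}
with the \emph{linear boundary condition}
\begin{equation}\label{LBC}
u_{s_is_i}=0\quad\text{on the far face } s_i=S_i\qquad(1\le i\le d).
\end{equation}
On a lower face $s_i=0$ the PDE itself is imposed. The boundary values there
thus solve the problem for the remaining assets.

Let $h=1/m$. In direction $i$ the grid points are $\varphi_i(jh)$,
$0\le j\le m$, where $\varphi_i$ is a $C^\infty$ map of $[0,1]$ onto $[0,S_i]$
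with $\varphi_i'>0$. When dealing with one direction we drop $i$ and write
$s_j=\varphi(jh)$, $h_j=s_j-s_{j-1}$, $H_j=h_j+h_{j+1}$ and
$\dot f_j=(f_j-f_{j-1})/h_j$. For $0<j<m$ the terms $s^2f_{ss}$ and $sf_s$ are
replaced by
\[
(\Gamma f)_j=\frac{2s_j^2}{H_j}\,(\dot f_{j+1}-\dot f_j),\qquad
(Df)_j=s_j\bigl(\mu_j\dot f_{j+1}+(1-\mu_j)\dot f_j\bigr).
\]
Here $\mu_j=h_{j+1}/H_j$ or $\mu_j=h_j/H_j$, which gives the central schemes
A and B of \cite{HV14}. At the end points,
\[
(\Gamma f)_0=(Df)_0=0,\qquad(\Gamma f)_m=0,\qquad(Df)_m=s_m\dot f_m .
\]
The last two formulas amount to linear extrapolation to a virtual point, as in
\cite{WFV04}. The semidiscrete solution is $U(t)=e^{tM}f$, with $f$ restricted
to the grid and
\begin{equation}\label{M}
M=\sum_i a_{ii}\Gamma_i+\sum_{i\ne l}a_{il}D_iD_l+r\sum_iD_i-r .
\end{equation}

For a nonempty set $I\subset\{1,\ldots,d\}$ let $R_I$ be the corresponding
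principal submatrix. The equation
$\sum_{i,l\in I}\rho_{il}V_{z_iz_l}=0$ has a positive homogeneous solution
$V_I$ in the orthant $(0,\infty)^I$ that vanishes on the boundary, unique up to
a factor. Let $p_I$ be its degree, and define
\begin{equation}\label{gamma}
\gamma_I=|I|-p_I,\qquad \gamma=\max_I\gamma_I .
\end{equation}
For a single asset $\gamma_I=0$, and for a pair
$\gamma_{\{i,l\}}=2-\pi/\arccos(-\rho_{il})$. Our main results are the
following.
\begin{enumerate}
\item[(i)] The maximum norm of $e^{tM}$ is bounded, uniformly in $h$ and
$t\le T$, if and only if no correlation is positive. In general it has order
$h^{-\gamma}$, up to a possible logarithmic factor (Theorem~\ref{stab}).
\item[(ii)] The discretization converges for every payoff in $C^\alpha$ if
$\alpha>\gamma$, and diverges for generic payoffs in $C^\alpha$ if
$\alpha<\gamma$ (Theorem~\ref{conv}).
\item[(iii)] For $d\ge3$, divergence already occurs for the call on the minimum
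(Theorem~\ref{mincall}).
\item[(iv)] A simple modification near the far faces is stable for every $R$
(Theorem~\ref{cure}).
\end{enumerate}

The mechanism is as follows. A row of $e^{tM}$ is obtained from computed prices
of products of calls by taking second differences in each strike. As functions
of the strikes, these prices satisfy a forward equation with a \emph{Dirichlet}
condition on the far faces. Where the faces in $I$ meet, they therefore behave
like $V_I$. The derivative of order $2|I|$ of $V_I$ fails to be integrable when
$\gamma_I>0$.

The first two steps are discrete forms of the formulas of Breeden \&
Litzenberger \cite{BL78} and Dupire \cite{D94}; exact discrete forward
equations are used for calibration in \cite{AH11,A20}. Corner asymptotics are
classical for PDEs \cite{K67} and are known for random walks \cite{DW15}. The
scheme (\ref{M}) is not monotone, so we obtain them by a Campanato-type
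iteration in the manner of \cite{AL87}.

Section~\ref{mixed} derives the forward equation and proves stability in a
stronger norm. Section~\ref{corner} contains the corner estimates.
Sections~\ref{secstab} and~\ref{secconv} prove (i) and (ii), and
Section~\ref{appl} proves (iii) and (iv). Section~\ref{time} treats time
stepping, and Section~\ref{concl} concludes.

Throughout, $|\cdot|_\infty$ and $\|\cdot\|_\infty$ are the maximum norms of
vectors and matrices. The letters $c,C$ denote positive constants, and $K$ a
sufficiently large one. They do not depend on the mesh width or on the scale
parameters $\ell,\lambda,\eta$ below. We write $x\asymp y$ if $cy\le x\le Cy$.
For use in Theorem~\ref{mincall}, Lemmas \ref{energy}, \ref{smooth},
\ref{freeze}, \ref{cone} and \ref{calls} are proved uniformly for complex
symmetric $R$, with unit diagonal, near a given correlation matrix.

\section{Stability in a mixed Sobolev norm}\label{mixed}

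Every function $f$ is a sum of $2^d$ functions $f_I$, where $f_I$ depends only
on the variables $s_i$ with $i\in I$ and vanishes when one of them is zero.
Each $f_I$ is a signed sum of functions obtained from $f$ by setting some
variables to zero. On such functions $M$ acts as the matrix (\ref{M}) for the
assets in $I$. For upper bounds and convergence it therefore suffices to
consider functions that vanish on the lower faces, and we shall do so.

In one direction, let $e_k$ be the $k$-th unit vector and let $c_k$ be the call
payoff, $c_k(j)=(s_j-s_k)^+$. If $f_0=0$, then
\begin{equation}\label{expand}
f=\dot f_1c_0+\sum_{k=1}^{m-1}(\dot f_{k+1}-\dot f_k)\,c_k .
\end{equation}
Let $\widetilde D$ be the matrix $D$ with $\mu_j$ and $1-\mu_j$ interchanged.
The first lemma is the discrete forward equation with its Dirichlet condition.

\begin{lemma}\label{dupire}
We have $c_m=0$, $\Gamma c_0=0$, $Dc_0=c_0$ and, for $0<k<m$,
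\[
\Gamma c_k=\frac{2s_k^2}{H_k}\,e_k=\sum_{k'}\Gamma_{kk'}c_{k'},\qquad
Dc_k=c_k-\sum_{k'}\widetilde D_{kk'}c_{k'} .
\]
\end{lemma}
\begin{pf}
The slopes of $c_k$ are $1_{j>k}$. This gives the first formula for
$\Gamma c_k$ and
\[
Dc_k=c_k+s_k\bigl(\mu_k1_{j\ge k}+(1-\mu_k)1_{j>k}\bigr).
\]
Now use $(c_k-c_{k-1})/h_k=-1_{j\ge k}$ and $(c_{k+1}-c_k)/h_{k+1}=-1_{j>k}$.
\end{pf}

We next introduce norms adapted to the time $t=T\ell^2$, where $0<\ell\le1$.
Put
\[
n_j=1+\ell j,\qquad \nu_j^2=\frac{2s_j^2}{H_jh_{j+1}},\qquad
\nabla f_j=f_{j+1}-f_j .
\]
The quantities $s_j/(jh)$, $h_j/h$ and $\nu_j/j$ are smooth positive functions
of $(jh,h)$. A \emph{weight} is a positive sequence $\omega$ with
$|\nabla\log\omega_j|\le C/n_j$. With $\hat\omega_j=\omega_jn_j^{-1/2}$ and
the Euclidean norm $|\cdot|_2$, set
\[
G=\hat\omega\,\ell^2\Gamma f,\qquad
\|f\|^2=|\hat\omega f|_2^2+|G|_2^2,\qquad
\|Bf\|^2=\ell^2\sum_{j=1}^{m-1}\nu_j^2|\nabla G_j|^2 .
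\]
The last formula defines an operator $B\ge0$ that is self-adjoint for the inner
product $\langle\cdot,\cdot\rangle$ of $\|\cdot\|$. In $d$ dimensions we use
the tensor product of these inner products, with one weight for each
direction. We put $\|f\|_+^2=\|f\|^2+\sum_i\|B_if\|^2$ and let $\|\cdot\|_-$ be
the dual norm of $\|\cdot\|_+$. The three spaces are denoted by $\mathcal H$,
$\mathcal H_+$ and $\mathcal H_-$.

On the index interval of radius $n_j/4$ around $j$, both $\omega$ and $n$ are
constant up to bounded factors, and $n\asymp1+\ell\nu$. The elementary
interpolation and Sobolev inequalities on such intervals give, in one
direction,
\begin{equation}\label{sob}
\sum_{q\le2}|\hat\omega n^q\nabla^qf|_2\asymp\|f\|,\qquad
|\hat\omega n^3\nabla^3f|_2\le C\|f\|_+,\qquad
\omega_j|f_j|\le C\|f\| .
\end{equation}
Only differences that fit into the grid are counted here.

\begin{lemma}\label{energy}
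It holds that
\[
\re\langle\ell^2Mf,f\rangle\le-c\|f\|_+^2+C\|f\|^2,\qquad
|\langle\ell^2Mf,f'\rangle|\le C\|f\|_+\|f'\|_+ .
\]
Hence $\|e^{tM}\|\le C$ for $t\le T\ell^2$, and
$\|(\ell^2M)^qe^{T\ell^2M}\|\le C_q$ for all $q\ge0$.
\end{lemma}
\begin{pf}
First consider one direction. Let $O$ stand for operators that are uniformly
bounded on $\mathcal H$. Write $\varpi_j=2s_j^2/H_j$ and $g=\ell^2\Gamma f$, so
that $g_0=g_m=0$. Let $G'$ correspond to $f'$. Summation by parts gives
\[
\sum_j\hat\omega_j(\Gamma g)_j\bar G'_j
=-\sum_{j=0}^{m-1}h_{j+1}^{-1}\,\nabla(G/\hat\omega)_j\,
\nabla(\varpi\hat\omega\bar G')_j .
\]
The term $j=0$ is at most $C|G_1G_1'|$. For $j\ge1$ the summand equals
\[
\nu_j^2\,(\nabla G_j+\xi_jG_{j+1})(\nabla\bar G'_j+\xi'_j\bar G'_{j+1})
\quad\text{with}\quad|\xi_j|+|\xi_j'|\le C/n_j .
\]
Since $\ell\nu_j\le Cn_j$, it follows that
\begin{equation}\label{GammaB}
\ell^2\Gamma=-B^2+OB+BO+O .
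\end{equation}

By (\ref{expand}) and Lemma~\ref{dupire} we have $\Gamma D=D'\Gamma$, where
$D'=\varpi(1-\widetilde D^{\rm T})\varpi^{-1}$ on the indices $1,\ldots,m-1$.
Let $J$ be the skew-symmetric tridiagonal matrix with $J_{j,j+1}=\nu_j/2$.
Because $|\mu_j-\frac12|\le Ch$ and $|\varpi_{j+1}/\varpi_j-1|\le C/j$, the
tridiagonal matrix $D'-J$ has bounded entries. So has
$\ell(\hat\omega D'\hat\omega^{-1}-J)$. Further, with $\nu_0=0$,
\[
(JG)_j=\tfrac12(\nu_j\nabla G_j+\nu_{j-1}\nabla G_{j-1})
+\tfrac12(\nu_j-\nu_{j-1})G_j .
\]
Define $Z$ by $\langle Zf,f'\rangle=\ell\sum_j(JG)_j\bar G_j'$. As
$|\hat\omega\ell Df|_2\le C\|f\|$ by (\ref{sob}), we obtain
\begin{equation}\label{DZ}
\ell D=Z+O,\qquad Z^*=-Z,\qquad\|Zf\|\le\|Bf\|+C\|f\| .
\end{equation}

These computations are valid for sequences with values in a Hilbert space, and
hence in each direction of the tensor product. The second inequality of the
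lemma follows at once. For real $R$, let $a_0>0$ be the least eigenvalue of
$(a_{il})$. Up to terms bounded by $C\|f\|_+\|f\|$, the quantity
$-\re\langle\ell^2Mf,f\rangle$ equals
\[
\sum_ia_{ii}\|B_if\|^2+\sum_{i\ne l}a_{il}\langle Z_if,Z_lf\rangle
\ \ge\ \sum_i\bigl(a_{ii}\|B_if\|^2-(a_{ii}-a_0)\|Z_if\|^2\bigr).
\]
By (\ref{DZ}) this is at least $a_0\sum_i\|B_if\|^2-C\|f\|_+\|f\|$, which proves
the first inequality. A small complex change of $R$ is absorbed. The numerical
range of $\ell^2M$ thus lies in a fixed sector $\re z\le C-c|z|$. The remaining
bounds are the usual ones for analytic semigroups.
\end{pf}

We also need smoothing away from the far faces. Let $\Theta$ be the shift. Let
$\D^q$ be the class of finite sums of operators
$a_j\,n_j^{q'}\nabla^{q'}\Theta^{q''}$ with $q'\le q$ and
$|\nabla^ka_j|\le C_kn_j^{-k}$ for all $k\ge0$. Since $n_j\le2j$, the
coefficient $a$ may be any bounded sequence supported in $j\le C$, so the end
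point $j=0$ causes no difficulty. The Leibniz rule gives
\[
\D^q\D^{q'}\subset\D^{q+q'},\qquad[\D^q,\D^{q'}]\subset\D^{q+q'-1}.
\]
Apart from their last rows, $\ell D\in\D^1$ and $\ell^2\Gamma\in\D^2$. We call
an operator \emph{interior} if its coefficients vanish for $j>m-c\ell m$. If
$\ell\ge Kh$, a fixed number of products and commutators with interior
operators never reaches the last rows. An interior element of $\D^2$ is then a
sum of products of two interior elements of $\D^1$.

\begin{lemma}\label{smooth}
Let $\ell\ge Kh$ and $t=T\ell^2$. Let $Y_1,\ldots,Y_q\in\D^1$ be interior, each
acting in some direction. Then
$\|e^{tM}(\ell^2M)^{q'}Y_1\cdots Y_q\|\le C_{q,q'}$.
\end{lemma}
\begin{pf}
We use a commutator argument of the type in \cite{B77}. An interior $Y\in\D^1$
is bounded from $\mathcal H_+$ to $\mathcal H$ by (\ref{sob}). It is also
bounded from $\mathcal H$ to $\mathcal H_-$. To see this, write
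$\ell^2\Gamma Y=Y\ell^2\Gamma+[\ell^2\Gamma,Y]$ in $\langle Yf,f'\rangle$ and
sum the first term by parts. By (\ref{DZ}), $\ell D$ has the same two
properties.

Every iterated commutator of $\ell^2M$ with the $Y$'s is a sum of products of
at most two such operators. It is therefore bounded from $\mathcal H_+$ to
$\mathcal H_-$. By Lemma~\ref{energy}, $X=(C-\ell^2M)^{-1}$ is bounded from
$\mathcal H_-$ to $\mathcal H_+$. Since $[Y,X]=X[Y,\ell^2M]X$, so are all its
iterated commutators. Hence $XY_1$ and its iterated commutators are bounded on
$\mathcal H$.

In $X^qY_1\cdots Y_q=X^{q-1}(XY_1)Y_2\cdots Y_q$, commute $XY_1$ to the right.
Each resulting term consists of $X^{q-1}$, at most $q-1$ factors $Y$, and a
bounded operator. By induction $X^qY_1\cdots Y_q$ is bounded. Finally,
$e^{tM}(\ell^2M)^{q'}X^{-q}$ is bounded by Lemma~\ref{energy}.
\end{pf}

\section{Estimates near a corner}\label{corner}

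In this section we fix $I$, number its elements $1,\ldots,n$, and write
$p=p_I$. For $n\ge2$ the map $R_I^{-1/2}$ turns the equation for $V_I$ into
Laplace's equation in a convex cone. The number $p(p+n-2)$ is the first
Dirichlet eigenvalue of the spherical section $\Sigma$ of this cone. For a
Brownian motion $W$ with covariance $R_I$, it is known \cite{DB87,BS97} that
\begin{equation}\label{exit}
\mathbb P\Bigl(\max_{t\le\tau}W_i(t)<z_i\text{ for all }i\Bigr)
\sim c\,V_I(z)\,\tau^{-p/2}\qquad(\tau\to\infty).
\end{equation}
The next lemma collects the facts we need. Part (d) is familiar from the
Brownian pursuit problem, cf.\ \cite{BG91}.

\begin{lemma}\label{expo}
Let $n\ge2$.
\begin{enumerate}
\item[(a)] We have $p>1$, and $p=\pi/\arccos(-\rho_{12})$ if $n=2$.
\item[(b)] The exponent $p$ does not increase when correlations increase, and
it is additive for block diagonal $R_I$.
\item[(c)] If no correlation is positive and some are negative, then $p>n$.
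\item[(d)] If $n=3$ and all correlations are at least $\frac12$, then $p<2$.
\item[(e)] We have $\partial_1\cdots\partial_nV_I>0$ in the open orthant.
\item[(f)] Both $p$ and $V_I\in H^1([0,1]^n)$ extend holomorphically to nearby
complex $R$, as degree and homogeneous solution.
\end{enumerate}
\end{lemma}
\begin{pf}
(a) The cone is properly contained in a half-space. For $n=2$ its angle is
$\arccos(-\rho_{12})$.

(b) By Slepian's inequality \cite{S62}, the probability that a centered
Gaussian process stays below given levels does not decrease when its
covariances increase at fixed variances. Apply this, and independence,
in~(\ref{exit}).

(c), (d) Let $v>0$ be homogeneous of degree $q>0$, smooth on the closed orthant
without the origin, and zero on the boundary. Suppose that
$v^\circ=\sum\rho_{il}v_{z_iz_l}$ has one sign and is not identically zero.
Integration against the first eigenfunction on $\Sigma$ shows that $q-p$ has
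the same sign. For (c) take $v=z_1\cdots z_n$. For (d) we may assume by (b)
that all correlations equal $\frac12$, and take $v=z_1z_2z_3/(z_1+z_2+z_3)$.
When $z_1+z_2+z_3=1$, Schur's inequality gives
\[
v^\circ=1-4(z_1z_2+z_2z_3+z_3z_1)+12z_1z_2z_3\ \ge\ 3z_1z_2z_3>0 .
\]

(e) By (\ref{exit}), $V_I$ is a limit of positive multiples of distribution
functions. Thus $\partial_1\cdots\partial_nV_I\ge0$. This derivative solves the
same PDE, and it is not identically zero because $V_I$ vanishes on the faces.
Apply the strong maximum principle.

(f) Substituting $|z|^p\psi(z/|z|)$ into the transformed PDE gives an equation
in $H^{-1}(\Sigma)$ that is linear in $\psi\in H^1_0(\Sigma)$ and polynomial in
$(R,p)$. The first eigenvalue is simple and $2p+n-2\ne0$. So the analytic
implicit function theorem applies after a linear normalization of $\psi$.
\end{pf}

In particular, $\gamma=0$ if and only if no correlation is positive.

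Let $Q_\lambda=[0,\lambda]^n$. We consider functions $w$ on $\eps\mathbb Z^n$
that vanish when some $z_i\le0$. We identify them with their multilinear
interpolants and put
\[
[w]_\lambda^2=\lambda^{-n}\int_{Q_\lambda}|w|^2,\qquad
(w,g)=\eps^n\sum_zw(z)g(z).
\]
Let $\partial_i^+,\partial_i^-,\partial_i^0$ be the forward, backward and
central difference quotients. A coefficient is called \emph{regular} if its
difference quotients of each order are uniformly bounded. A \emph{first-order
operator} is a finite sum of shifts and shifted $\partial_i^+$, with regular
coefficients. Given regular $b_i(z_i)\ge c$, set
\[
P=\sum_ib_i^2\,\partial_i^+\partial_i^-
+\sum_{i\ne l}\rho_{il}\,b_ib_l\,\partial_i^0\partial_l^0,\qquad
V(z)=V_I\Bigl(\frac{z_1}{b_1(0)},\ldots,\frac{z_n}{b_n(0)}\Bigr).
\]

An \emph{admissible family} is a sequence $\W_0\subset\W_1\subset\cdots$ of
finite sets of such functions, in which each $w\in\W_q$ satisfies
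\begin{equation}\label{adm}
[w]_1\le C_q,\qquad Pw=\sum_{w'\in\W_{q+1}}F_{ww'}\,w'
\end{equation}
with first-order operators $F_{ww'}$. The equation is required at the grid
points of $(0,1-C_q\eps]^n$. Each argument below uses only a fixed finite
number of levels $q$, and only these need to exist. We assume $\eps\le1/K$.
Note that rescaling $Q_\lambda$ to $Q_1$ changes the mesh width to
$\eps/\lambda$ and puts a factor $\lambda$ in front of the sum in (\ref{adm}).

\begin{lemma}\label{freeze}
Let $0<\kappa_0<\kappa<1$. Apply shifts and difference quotients in $z_1$ to
the members of an admissible family, and then fix a grid value
$z_1\in[\kappa_0,\kappa]$. The resulting functions on $[0,\kappa]^{n-1}$,
rescaled to the unit cube, form an admissible family for $I\setminus\{1\}$.
For $n=1$ this means that they are bounded numbers.
\end{lemma}
\begin{pf}
Let $\|\cdot\|_0$ be the discrete $L^2$ norm and $\partial$ the discrete
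gradient. Let $\psi$ have compact support. Then $b_i\partial_i^0$ is
skew-symmetric up to a bounded operator, and
\[
\|b_i\partial_i^0\psi\|_0^2\le\|b_i\partial_i^+\psi\|_0^2
+C\|\psi\|_0\|\partial\psi\|_0 .
\]
As in Lemma~\ref{energy} it follows that
$-\re(P\psi,\bar\psi)\ge c\|\partial\psi\|_0^2-C\|\psi\|_0^2$.

Take $\psi=\chi w$, with a smooth cutoff $\chi$ that vanishes near the faces
$z_i=1$. At points with positive coordinates, $P\psi$ is a sum of first-order
operators applied to $w$ and the $w'$. At all other points $\psi=0$. Summation
by parts yields the Caccioppoli inequality
\begin{equation}\label{cacc}
\|\partial(\chi w)\|_0\le C\Bigl([w]_1+\sum_{w'}[w']_1\Bigr).
\end{equation}

Now apply $\partial_1^+$ to the equation in (\ref{adm}), away from $z_1=0$. A
coefficient of $P$ depends on $z_1$ only if its term contains a difference in
$z_1$. Thus $P\partial_1^+w$ is a sum of first-order operators applied to
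$\partial_1^+w$, $w'$ and $\partial_1^+w'$. By (\ref{cacc}), the family enlarged
by all $\partial_1^+w$ again satisfies (\ref{adm}) on a slightly smaller box.
Repeat this, with cutoffs that also vanish near $z_1=0$. We obtain $L^2$ bounds
and equations for all $(\partial_1^+)^qw$. The Sobolev inequality in $z_1$ gives
the bounds at each fixed $z_1$. Finally, the terms of $P$ that contain a
difference in $z_1$ are of first order in the other variables, and we move them
to the right-hand side.
\end{pf}

\begin{lemma}\label{cone}
For each member $w$ of an admissible family there is a number $A$, with
$|A|\le C$, such that
\[
[w-AV]_\lambda\le C\lambda^{\re p}\,\Delta(\lambda)\quad(\eps\le\lambda\le1),
\qquad\Delta(\lambda)=\lambda^\delta+(\eps/\lambda)^\delta .
\]
Here $\delta\in(0,1)$ is a constant. In particular
$[w]_\lambda\le C\lambda^{\re p}$.
\end{lemma}
\begin{pf}
Write $\bar p=\re p$ and
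$\LL=\sum\rho_{il}b_i(0)b_l(0)\partial_{z_i}\partial_{z_l}$, so that $\LL V=0$.
It suffices to treat $\lambda\ge K\eps$.

(i) We first find a solution $v\in H^1(Q_{\lambda/2})$ of $\LL v=0$, vanishing
on the faces $z_i=0$, such that for some $\delta_0\in(0,\frac12]$
\begin{equation}\label{approx}
[w-v]_{\lambda/2}\le C(\lambda+\eps/\lambda)^{\delta_0}[w]_\lambda
+C\lambda^{1/2}\sum_{w'}[w']_\lambda .
\end{equation}
Rescale $Q_\lambda$ to $Q_1$ and put $\xi=\lambda+\eps/\lambda$. Let $\mathcal B$
be the bilinear form of $\LL$ on $Q_{1/2}$. Test (\ref{adm}) with a function
$\psi$ that is smooth and compactly supported inside $Q_{1/2}$, and move all
differences onto $\psi$. Taylor's theorem gives the first of the bounds
\begin{align*}
|\mathcal B(w,\psi)|&\le C\|\psi\|_{C^3}
\Bigl(\xi[w]_1+\lambda\sum[w']_1\Bigr),\\
|\mathcal B(w,\psi)|&\le C\|\psi\|_{H^1}\Bigl([w]_1+\lambda\sum[w']_1\Bigr).
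\end{align*}
The second follows from (\ref{cacc}) and holds for all $\psi\in H^1_0$.

Let $\LL v=0$ with $v-w\in H_0^1(Q_{1/2})$, and let $\psi\in H^1_0$ solve
$\LL\psi=\overline{w-v}$. Then $\|w-v\|_{L^2}^2=|\mathcal B(w,\psi)|$. On a
convex domain $\|\psi\|_{H^2}\le C\|\LL\psi\|_{L^2}$; see
\cite[Theorem~3.2.1.2]{G85}, and use a Neumann series for complex $R$. Cut off
$\psi$ in a boundary strip of width $\tau$ and mollify at a comparable scale.
The $L^2$ norm of $\nabla\psi$ on the strip is at most
$C\tau^{1/2}\|\psi\|_{H^2}$. So the result $\psi_\tau$ satisfies
\[
\|\psi-\psi_\tau\|_{H^1}\le C\tau^{1/2}\|\psi\|_{H^2},\qquad
\|\psi_\tau\|_{C^3}\le C\tau^{-3-n/2}\|\psi\|_{H^2}.
\]
Apply the first bound to $\psi_\tau$ and the second to $\psi-\psi_\tau$. The
choice $\tau^{3+n/2}=c\,\xi^{1/2}$ gives (\ref{approx}).

(ii) There are $\vartheta\in(0,\frac14)$ and $\delta_1>0$ such that every
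solution $v$ of this kind satisfies
\begin{equation}\label{gap}
\min_a\,[v-aV]_{\vartheta\lambda}
\le2^{-n/2}\vartheta^{\bar p+\delta_1}[v]_{\lambda/2}.
\end{equation}
If $n=1$, the left side is zero. If $n\ge2$ and $R$ is real, expand $v$ in the
eigenfunctions on $\Sigma$. By orthogonality the left side is at most
$C\vartheta^{p'}[v]_{\lambda/2}$, where $p'>p$ belongs to the second eigenvalue.
Fix $\delta_1<p'-p$ and $\vartheta$ so that (\ref{gap}) holds with a factor
$\frac12$ to spare. For complex $R$ near a real $R_0$, compare $v$ on
$Q_{\lambda/4}$ with the solution for $R_0$ that has the same boundary values.
By the energy and Caccioppoli inequalities they differ in mean square by at
most $C|R-R_0|\,[v]_{\lambda/2}$. With Lemma~\ref{expo}(f), this gives
(\ref{gap}).

(iii) Let $\lambda_k=\vartheta^k\ge K\eps$, and let $A_k$ minimize
$[w-A_kV]_{\lambda_k}$. Put
\[
x_k=\lambda_k^{-\bar p}[w-A_kV]_{\lambda_k},\quad
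y_k=\lambda_k^{-\bar p}[w]_{\lambda_k},\quad
\xi_k=(\lambda_k+\eps/\lambda_k)^{\delta_0}.
\]
Then $y_k\asymp|A_k|+x_k$ and $\sum_k\xi_k\le C$. Combining (\ref{approx}) with
(\ref{gap}) for $v-A_kV$, we get
\begin{equation}\label{rec}
x_{k+1}\le\vartheta^{\delta_1}x_k+C\xi_ky_k
+C\lambda_k^{1/2-\bar p}\sum_{w'}[w']_{\lambda_k},\qquad
|A_{k+1}-A_k|\le Cx_k .
\end{equation}
Suppose that all members satisfy $[w']_\lambda\le C\lambda^\beta$. This is true
for $\beta=-n/2$. Summing (\ref{rec}) gives
\[
y_k\le C\Bigl(1+\sum_{j<k}\xi_jy_j
+\sum_{j<k}\lambda_j^{\beta+1/2-\bar p}\Bigr).
\]
By the discrete Gronwall lemma, $\beta$ may be replaced by
$\min(\bar p,\beta+\frac14)$. After finitely many rounds $\beta=\bar p$.

Now (\ref{rec}) reads $x_{k+1}\le\vartheta^{\delta_1}x_k+C\xi_k$. Hence
$x_k\le C\Delta(\lambda_k)$ for $\delta<\min(\delta_0,\delta_1)$. Take $A=A_k$
for a $k$ with $\lambda_k\asymp\sqrt\eps$. The second inequality in (\ref{rec})
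then gives $|A_j-A|\le C\Delta(\lambda_j)$ for all $j$.
\end{pf}

If $\gamma>0$, let $\nu$ be the largest integer for which there is a chain
$I_0\subsetneq\cdots\subsetneq I_\nu$ of sets that all attain the maximum in
(\ref{gamma}). Then $\nu\le d-2$, and $\nu=0$ if the maximum is attained only
once. If $\gamma=0$, let $\nu=0$. Define
\[
\Psi(\eta)=\eta^{-\gamma}(1+|\log\eta|)^\nu\qquad(0<\eta\le1).
\]

\begin{lemma}\label{mass}
Let $\Lambda=\prod_i\Lambda_i$, where $\Lambda_i=\partial_i^-k_i\partial_i^+$
with regular $k_i(z_i)$. Let $\kappa<1$ be fixed and $K\eps\le\eta\le1$. Let
$g$ be a grid function on the closed orthant, supported in $Q_\kappa$, with
$|(\partial^+)^\beta g|\le\eta^{-|\beta|}$ for all $\beta\in\{0,1,2\}^n$. Then
each member of an admissible family satisfies
\[
|(w,\Lambda g)|\le C\Psi(\eta).
\]
If $R_I$ is the identity matrix, then $|(w,\Lambda g)|\le C$.
\end{lemma}
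\begin{pf}
Put $\Psi_I=1$ if $I$ is empty or $R_I$ is the identity. Otherwise put
\begin{equation}\label{PsiI}
\Psi_I(\eta)=\sum_{\lambda=2^{-k}\in[\eta,1]}\lambda^{-\gamma_I}
\sum_{i\in I}\Psi_{I\setminus\{i\}}(\eta/\lambda).
\end{equation}
We prove $|(w,\Lambda g)|\le C\Psi_I(\eta)$ by induction on $n$, the case $n=0$
being trivial.

Fix $\kappa'\in(\kappa,1)$. A smooth dyadic partition of unity gives
$g=g_0+\sum_{\lambda,i}g_{\lambda,i}$, with $\lambda$ as in (\ref{PsiI}). Here
$g_0$ is supported in $Q_{2\eta}$, and $g_{\lambda,i}$ in the part of
$Q_{\kappa'\lambda}$ where $z_i\ge c\lambda$. All pieces satisfy the bounds
assumed for $g$, up to a constant. By Lemma~\ref{cone},
\[
|(w,\Lambda g_0)|\le C\eta^{n+p-2n}=C\eta^{-\gamma_I}.
\]

By the same lemma, the functions $\lambda^{-p}w(\lambda\,\cdot)$ form an
admissible family. Passing to them in $(w,\Lambda g_{\lambda,i})$ produces the
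factor $\lambda^{n+p-2n}=\lambda^{-\gamma_I}$. Move the symmetric operator
$\Lambda_i$ onto $w$ and fix $z_i$. Lemma~\ref{freeze} and the induction
hypothesis apply in the other variables. Summation over $z_i$ gives
\begin{equation}\label{shell}
|(w,\Lambda g_{\lambda,i})|
\le C\lambda^{-\gamma_I}\Psi_{I\setminus\{i\}}(\eta/\lambda).
\end{equation}
This completes the induction step unless $R_I$ is the identity.

In that case $V$ is a multiple of $z_1\cdots z_n$, so $\gamma_I=0$ and $PV=0$.
Since $\Delta(\lambda)\ge\lambda$, the function
$\Delta(\lambda)^{-1}\lambda^{-p}(w-AV)(\lambda\,\cdot)$ may be added to the
rescaled family. For $w-AV$ the right side of (\ref{shell}) thus becomes
$C\Delta(\lambda)$, whose sum over $\lambda$ is bounded. In one variable,
\[
(z,\Lambda_ig)=k_i(0)g(0)+\eps\sum_{z>0}(\partial_i^-k_i)\,g .
\]
So the contribution of $AV$ is bounded as well, and the induction is complete.

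It remains to show $\Psi_I\le C\Psi$. If $\gamma=0$, then $\gamma_I<0$ in
(\ref{PsiI}) by Lemma~\ref{expo}(c), so every $\Psi_I$ is bounded. If
$\gamma>0$, choose $\gamma'\in(0,\gamma)$ above all $\gamma_J$ that are less
than $\gamma$. Let $q$ be the largest number of maximizing sets in a chain of
subsets of $I$. Summing geometric series in (\ref{PsiI}), we find by induction
that $\Psi_I\le C\eta^{-\gamma'}$ if $q=0$, and
$\Psi_I\le C\eta^{-\gamma}(1+|\log\eta|)^{q-1}$ if $q\ge1$.
\end{pf}

\section{A sharp stability theorem}\label{secstab}

Two lemmas connect Section~\ref{corner} with the matrix $M$. Fix
$\kappa_1\in(0,1)$ and let $\ell\ge Kh$. Near a far face we label the strike
index $k_i$ by
\begin{equation}\label{zdef}
z_i=(m-k_i)\eps\in[0,1],\qquad\eps=\frac h{\kappa_1\ell}.
\end{equation}
Let $b_i(z_i)$ be the value of $\sigma_i\varphi_i/(\sqrt2\,\kappa_1\varphi_i')$
at $1-\kappa_1\ell z_i$.

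\begin{lemma}\label{calls}
Let $t=T\ell^2$ and let $F$ be a linear functional with $|F(f)|\le\|f\|$. For
$i\notin I$ let $1\le j_i\le m-\kappa_1\ell m/4$. Then
\[
w(z)=\prod_{i\in I}\frac1{\ell\,\omega_{i,m}}
\prod_{i\notin I}\frac{n_{j_i}}{\omega_{i,j_i}}\cdot
F\Bigl(e^{tM}\Bigl(\bigotimes_{i\in I}c_{k_i}\otimes
\bigotimes_{i\notin I}e_{j_i}\Bigr)\Bigr)
\]
belongs to the first level $\W_0$ of an admissible family, with uniform
constants.
\end{lemma}
\begin{pf}
Define the members of $\W_q$ by replacing $e^{tM}$ with $e^{tM}(\ell^2M)^{q'}$,
$q'\le q$, and applying at most $q$ factors $\ell^2\Gamma$ or $\ell D$ to each
$e_{j_i}$. They vanish for $z_i=0$ because $c_m=0$.

Apply $\ell^2M$ to the tensor product that defines a member. By
Lemma~\ref{dupire}, the operators in the directions $i\in I$ may be transferred
to the strike. There $\frac12\sigma_i^2\ell^2\Gamma_i$ becomes
$b_i^2\partial_i^+\partial_i^-$ plus a first-order operator, and
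$\sigma_i\ell D_i/\sqrt2$ becomes $b_i\partial_i^0$ plus shifts with regular
coefficients. Terms of $M$ that involve a direction outside $I$ are at most of
first order in $z$. This gives the equation in (\ref{adm}).

For the bounds, first let $i\in I$. In the layer (\ref{zdef}) we have
$\omega_k\asymp\omega_m$ and $n_k\asymp1/\eps$. For any numbers $g_k$, the
vector $f=\eps\sum_kg_kc_k/\ell$ is supported in this layer and satisfies
$|\ell^2(\Gamma f)_k|\le C|g_k|$ and $|f|_\infty\le C\eps\sum|g_k|$. Thus
\begin{equation}\label{callnorm}
\|f\|\le C\omega_m\Bigl(\eps\sum_k|g_k|^2\Bigr)^{1/2}.
\end{equation}

Next let $i\notin I$ and $j=j_i$. If $n_j$ is bounded, then
$\|n_je_j\|\le C\omega_j$. Otherwise take the solution of
$\nabla^3v=n_j^{-2}e_j$ that vanishes to the left of $j$, and cut it off
smoothly at distance $cn_j$ from $j$. Then $\|v\|\le C\omega_j$ by (\ref{sob}).
Also $n_je_j=Y_1Y_2Y_3v$, where each $Y$ is $n_j\nabla$ times a suitable cutoff.
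The further factors $\ell^2\Gamma$ and $\ell D$ act on vectors supported near
$j$, so they can be replaced by interior operators.

Lemma~\ref{smooth} and the tensor product of the bounds (\ref{callnorm}) now
give $|(w,g)|\le C\|g\|_0$ for every member $w$ and every $g$. This is the
required $L^2$ bound.
\end{pf}

For a grid point $x_h$, write
\[
w_h(t,k)=\bigl(e^{tM}(c_{k_1}\otimes\cdots\otimes c_{k_d})\bigr)(x_h)
\]
for the computed price of a product of calls. We regard its values for
$1\le k_i\le m$ as a piecewise constant function of the strike $\xi\in\Omega$.
Take $\ell=1$ and the weights $\omega_j=s_j^{-3/2}$. By (\ref{sob}), evaluation
at $x_h$ is a bounded functional. So Lemmas \ref{calls} and \ref{cone}, with
$I=\{1,\ldots,d\}$, assign a coefficient $A_h$ to $w_h(T,\cdot)$.

\begin{lemma}\label{limit}
Let $x_h\to x\in\Omega$. Then $w_h(t,\cdot)$ converges weakly in $L^2(\Omega)$,
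uniformly for $t\le T$, to the solution $w$ of
\begin{equation}\label{fwd}
w_t=\sum_ia_{ii}\xi_i^2w_{\xi_i\xi_i}
+\sum_{i\ne l}a_{il}\mathcal E_i\mathcal E_lw+r\sum_i\mathcal E_iw-rw,
\qquad\mathcal E_i=1-\xi_i\partial_{\xi_i},
\end{equation}
with $w=0$ on the far faces and $w(0,\xi)=\prod_i(x_i-\xi_i)^+$. If all
$x_i>0$, then $A_h$ tends to a positive limit, which is continuous in $R$.
\end{lemma}
\begin{pf}
In one direction, $f=\sum_{0<k<m}\frac12H_kg_kc_k$ satisfies $\Gamma f=s^2g$
and $|f_j|\le Cs_j^2\,j^{-1}\sum_{k\le j}|g_k|$. Hardy's inequality gives
$\|f\|^2\le Ch\sum|g_k|^2$. By Lemma~\ref{energy} and duality, $w_h(t,\cdot)$
is bounded in $L^2(\Omega)$.

By Lemma~\ref{dupire}, $w_h$ solves a consistent discretization of (\ref{fwd}).
Test it with a smooth function that vanishes on the far faces and near the
lower faces. Summation by parts leaves no boundary terms. The pairings are
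therefore equicontinuous in $t$, and every limit point satisfies (\ref{fwd})
with all space derivatives on the test function.

Put $y_i=\log(S_i/\xi_i)$ and multiply $w$ by $\prod\xi_i^{1/2}$. The operator
becomes an elliptic operator with constant coefficients on $L^2$ of the
orthant. By convexity, its Dirichlet realization and the adjoint have domain
$H^2\cap H^1_0$. Our test functions are dense in this space, by odd reflection
and mollification. So every limit point is a weak solution in the sense of
\cite{Ba77}, and hence is the semigroup solution. This proves the first claim.

An exponential factor in $(y,t)$ transforms $w$ into a solution $v$ of
$v_t=\sum a_{il}v_{y_iy_l}$ with zero boundary values. The initial function
$v(0)$ is nonnegative and grows at most exponentially. It is not identically
zero if all $x_i>0$. Another solution of the same problem is
\[
\mathcal G_\tau(y)=\tau^{-p-d/2}\,
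V_I\Bigl(\frac{y_1}{\sigma_1},\ldots,\frac{y_d}{\sigma_d}\Bigr)
\exp\Bigl(-\frac{y^{\rm T}(a_{il})^{-1}y}{4\tau}\Bigr).
\]
The symmetry of the Dirichlet heat kernel gives
\begin{equation}\label{Apos}
\int v(T)\,\mathcal G_\tau=\int v(0)\,\mathcal G_{T+\tau}.
\end{equation}
Let $A$ be a limit point of $A_h$. By Lemma~\ref{cone} and weak convergence,
$[w(T)-AV]_\lambda\le C\lambda^{p+\delta}$. Also
$z_i/b_i(0)=\sqrt2\,y_i/\sigma_i+O(y_i^2)$. As $\tau\to0$, the left side of
(\ref{Apos}) therefore tends to $c'A$, where $c'>0$ is continuous in $R$. Thus
$c'A=\int v(0)\,\mathcal G_T>0$, which proves the second claim.
\end{pf}

Fix $\kappa\in(0,1)$. For $h\le\eta\le1$ define
\[
|f|_\eta=\max_{\beta\in\{0,1,2\}^d}(\eta/h)^{|\beta|}\max|\nabla^\beta f| .
\]
The inner maximum is over those stencils on which $s_i\ge\kappa S_i$ for every
$i$ with $\beta_i>0$. Clearly $|f|_h\asymp|f|_\infty$. We now reach the first
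main result.

\begin{theorem}\label{stab}
For $0\le t\le T$ and $h\le\eta\le1$,
\begin{equation}\label{upper}
|e^{tM}f|_\infty\le C\Psi(\eta)\,|f|_\eta .
\end{equation}
For all sufficiently small $h$,
\begin{equation}\label{incl}
c\,h^{-\gamma}\le\|e^{TM}\|_\infty\le\max_{0\le t\le T}\|e^{tM}\|_\infty
\le C\,h^{-\gamma}|\log h|^\nu .
\end{equation}
In particular, the discretization is stable in the maximum norm if and only if
$\rho_{il}\le0$ for all $i\ne l$.
\end{theorem}
\begin{pf}
Write $t=T\ell^2$. If $\ell<Kh$, then $\|tM\|_\infty\le C$ and (\ref{upper}) is
clear. So let $\ell\ge Kh$, and choose $\kappa_1$ such that
$\varphi_i(1-\kappa_1)>\kappa S_i$ for all $i$. Given a grid point $x$ with
positive indices $j_i^*$, take the weights
\begin{equation}\label{weights}
\omega_{i,j}=\exp\bigl(-|y_j-y_{j_i^*}|\bigr),\qquad
y_j=\sum_{q\le j}\frac1{n_q}.
\end{equation}
Then $\omega_{i,j}\le1$ and $\sum_j\omega_{i,j}/n_j\le C$.

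Let $\chi_i$ be a smooth cutoff that equals $1$ for $z_i\le\frac14$ and $0$ for
$z_i\ge\frac12$. Decompose
\[
f=\sum_I\ \prod_{i\in I}\chi_i\prod_{i\notin I}(1-\chi_i)\,f .
\]
In the term for $I$, expand in the unit vectors $e_{j_i}$ for $i\notin I$, and
in the calls (\ref{expand}) for $i\in I$. Fix the indices $j_i$, and let $g(z)$
be the resulting function of the other variables. In each direction $i\in I$,
the coefficient $\dot g_{k+1}-\dot g_k$ of $c_k$ equals
$(\eps/\ell)\Lambda_ig$, with $\Lambda_i$ as in Lemma~\ref{mass}. The
contribution to $F(e^{tM}f)$ is therefore
\begin{equation}\label{piece}
\prod_{i\in I}\omega_{i,m}\prod_{i\notin I}\frac{\omega_{i,j_i}}{n_{j_i}}
\cdot(w,\Lambda g),
\end{equation}
with $F$ and $w$ as in Lemma~\ref{calls}.

Put $\eta'=\max(\eta,K\eps)$, so that $\eta'\le C\eta/\ell$. Then
$|(\partial^+)^\beta g|\le C(\eta')^{-|\beta|}|f|_\eta$, and Lemma~\ref{mass}
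gives $|(w,\Lambda g)|\le C\Psi(\eta)|f|_\eta$. Summing (\ref{piece}) over the
$j_i$ and $I$, and maximizing over $F$, we obtain
\begin{equation}\label{strong}
\|e^{tM}f\|\le C\Psi(\eta)|f|_\eta .
\end{equation}
By (\ref{sob}) the left side controls the value at $x$. This proves
(\ref{upper}), and $\eta=h$ gives the upper bound in (\ref{incl}).

For the lower bound, choose $I$ with $\gamma_I=\gamma$ and consider payoffs that
depend only on the assets in $I$. Let $x_h\to x$ with all $x_i>0$. Apply Lemmas
\ref{limit} and \ref{cone} to this smaller problem, with $\lambda=K\eps$. For
large $K$ and small $h$ we get $[w_h(T)]_{K\eps}\ge ch^{p_I}$. Hence there is a
strike index $k$, with all $m-k_i\le C$, for which
$f^h=\bigotimes_{i\in I}c_{k_i}$ satisfies
\begin{equation}\label{test}
|(e^{TM}f^h)(x_h)|\ge ch^{p_I},\qquad|f^h|_\infty\le Ch^{|I|}.
\end{equation}
This gives the lower bound. The last statement follows from
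Lemma~\ref{expo}(a),(c).
\end{pf}

For two assets with correlation $\rho>0$ there is no logarithm, and
\[
\|e^{TM}\|_\infty\asymp h^{\pi/\arccos(-\rho)-2}.
\]
For example, the growth is $h^{-1/2}$ when $\rho=\frac12$.

\section{A sharp convergence result}\label{secconv}

The second main result shows how much regularity of the payoff is needed to
offset the growth in (\ref{incl}).

\begin{theorem}\label{conv}
{\rm(a)} Let $f$ be continuous on $\Omega$, and assume one of the following:
\begin{itemize}
\item $f\in C^\alpha(\Omega)$ for some $\alpha>\gamma$;
\item $\gamma=0$;
\item for each $i$, $f$ is affine in $s_i$ in a neighborhood of the face
$s_i=S_i$.
\end{itemize}
Then there is a function $u\in C(\Omega\times[0,T])$, independent of the grids,
such that
\[
\max_{0\le t\le T}|U(t)-u(\cdot,t)|_\infty\to0\qquad(h\to0).
\]
It solves {\rm(\ref{BS})} in the interior and satisfies {\rm(\ref{LBC})} in the
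form $|s_i^2u_{s_is_i}|\le C_t(S_i-s_i)^{1/2}$ for $t>0$.

{\rm(b)} Let $0\le\alpha<\gamma$ and $x_h\to x$, with all $x_i>0$. For all $f$
in a residual subset of $C^\alpha(\Omega)$, the computed price $U(T)(x_h)$ is
unbounded as $h\to0$.
\end{theorem}
\begin{pf}
(a) First let $f$ be smooth and zero near the lower faces. Let $x_h\to x$ and
$t_h\to t$. By (\ref{expand}) and Lemma~\ref{limit},
\[
U(t_h)(x_h)\to\int_\Omega w(t,\xi)\,
\partial_1^2\cdots\partial_d^2f(\xi)\,d\xi .
\]
The limit is continuous in $(x,t)$ and the sequences are arbitrary, so the
convergence is uniform.

If $f$ is smooth and vanishes only on the lower faces, cut it off in layers of
width $\tau$ along these faces. The change has $|\cdot|_1$-norm $O(\tau)$,
because that norm takes no differences in direction $i$ near $s_i=0$. By
(\ref{upper}) and the reduction in Section~\ref{mixed}, convergence holds for
all smooth $f$.

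A function $f\in C^\alpha$, $\alpha>0$, has a Littlewood--Paley decomposition
$f=\sum_{q\ge0}f_q$ into smooth functions with
$|\partial^\beta f_q|\le C_\beta2^{q(|\beta|-\alpha)}$. Taking
$\eta=\max(2^{-q},h)$ in (\ref{upper}) gives
\[
|e^{tM}f_q|_\infty\le C\,2^{-q\alpha}\,\Psi(2^{-q}).
\]
For $\alpha>\gamma$ this is summable, uniformly in $h$ and $t$, and convergence
follows. If $\gamma=0$, use uniform approximation and (\ref{incl}). In the third
case, mollification gives smooth $f_q\to f$ uniformly, with $f-f_q$ affine in
$s_i$ for $s_i\ge\kappa S_i$ if $\kappa$ is close to $1$. Then
$|f-f_q|_1\le C\sup|f-f_q|$, and (\ref{upper}) applies with $\eta=1$.

By consistency the limit solves (\ref{BS}) in the sense of distributions, so it
is smooth in the interior for $t>0$. Fix $t>0$. The same decompositions and
(\ref{strong}) bound $\|U(t/2)\|$, for the weights (\ref{weights}) with any
center $x$. Lemma~\ref{energy} then bounds $\|U(t)\|_+$. Since $\Gamma_iU=0$ on
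the far face, the Cauchy--Schwarz inequality in direction $i$ and (\ref{sob}) in
the other directions give $|\Gamma_iU(t)(x)|\le C_t(S_i-x_i)^{1/2}$. This bound
passes to the limit.

(b) As a function of the variables in $I$, the payoff $f^h$ in (\ref{test}) is
nonzero at a bounded number of grid points. Interpolate it by smooth bumps of
width $ch$. The result has $C^\alpha$ norm at most $Ch^{|I|-\alpha}$. So the
functional $f\mapsto U(T)(x_h)$ has norm at least $ch^{\alpha-\gamma}$ on
$C^\alpha$. The Banach--Steinhaus theorem gives the claim.
\end{pf}

For two assets $\gamma<1$, so all Lipschitz payoffs give convergence. The third
case in (a) covers basket calls and puts with positive weights, and puts on the
minimum or maximum, once the $S_i$ are large enough. These converge in every
dimension. On the other hand, by Lemma~\ref{expo}(d), $\gamma>1$ as soon as
three of the assets have pairwise correlations at least $\frac12$. Generic
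$C^1$ payoffs then give divergence.

\section{Applications}\label{appl}

\subsection{The call on the minimum}

We now show that divergence occurs for a standard option. Assume that all
$S_i=S$ and all $\varphi_i=\varphi$, and let
\[
f(s)=\bigl(\min_is_i-E\bigr)^+,\qquad0<E<S .
\]
Let $x_h\to x\in(0,S]^d$ and let $\Pi_h=U(T)(x_h)$ be the computed price. All
data other than $R$ are fixed. Write $\gamma_*=\gamma_{\{1,\ldots,d\}}$.

\begin{theorem}\label{mincall}
Let $d\ge3$.
\begin{enumerate}
\item[(a)] If $\gamma_*=1$, then $\Pi_h/|\log h|$ tends to a positive limit.
\item[(b)] For almost every correlation matrix with $\gamma_*>1$,
\begin{equation}\label{div}
0<\limsup_{h\to0}\,h^{\gamma_*-1}|\Pi_h|<\infty .
\end{equation}
The condition $\gamma_*>1$ holds if no correlation is negative and three assets
have pairwise correlations at least $\frac12$.
\item[(c)] Let all correlations equal $\rho$. There is a number
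$\rho_d\in(0,\frac12)$ such that $\gamma_*>1$ precisely when $\rho>\rho_d$, and
{\rm(\ref{div})} holds outside a discrete subset of $(\rho_d,1)$. Moreover
$\rho_d\to0$ as $d\to\infty$.
\end{enumerate}
\end{theorem}
\begin{pf}
Take $\ell=1$, and choose $\kappa_1<1$ in (\ref{zdef}) with
$\varphi(1-\kappa_1)<E$. Let $g_k=(s_k-E)^+$. On the grid,
\[
f=\sum_{k=1}^m(g_k-g_{k-1})\prod_i1_{j_i\ge k},\qquad
1_{j\ge k}=\frac{c_{k-1}-c_k}{h_k}.
\]
With $w=w_h(T,\cdot)$ and $\mathbf 1=(1,\ldots,1)$, this gives
\begin{equation}\label{diag}
\Pi_h=\eps\sum_{z=0,\eps,2\eps,\ldots}\pi_h(z)\,
(\partial_1^+\cdots\partial_d^+w)(z\mathbf 1).
\end{equation}
Here $\pi_h$ is bounded, vanishes for $z$ above a fixed $\kappa_2<1$, and equals
$\pi_0+O(z+\eps)$ with a constant $\pi_0>0$.

Let $K\eps\le z\le\kappa_2$ and $\lambda=z/\kappa_2$. Put
$v=\lambda^{-p}(w-A_hV)(\lambda\,\cdot)$, where $p=d-\gamma_*$. Apply
Lemma~\ref{freeze} in all $d$ variables to $\lambda^{-p}w(\lambda\,\cdot)$. It
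shows that the difference quotients of $v$ up to order $d+1$ are bounded near
$\kappa_2\mathbf 1$. By Lemma~\ref{cone}, the mean square of $v$ there is at
most $C\Delta(\lambda)$. Compare $\partial_1^+\cdots\partial_d^+v$ with a smooth
average over a cube of side $\tau$, and sum by parts. This gives
\[
|\partial_1^+\cdots\partial_d^+v(\kappa_2\mathbf 1)|
\le C\bigl(\tau+\tau^{-3d/2}\Delta(\lambda)\bigr).
\]
Optimizing over $\tau$ we find, for some $\delta'>0$,
\[
(\partial_1^+\cdots\partial_d^+w)(z\mathbf 1)=z^{-\gamma_*}
\Bigl(A_h\,\partial_1\cdots\partial_dV(\mathbf 1)
+O\bigl(z^{\delta'}+(\eps/z)^{\delta'}\bigr)\Bigr).
\]
For $z<K\eps$ the left side is $O(\eps^{-\re\gamma_*})$ by Lemma~\ref{cone}.
Insert these estimates into (\ref{diag}). Whenever $\re\gamma_*\ge1$, we obtain
\begin{equation}\label{zeta}
\eps^{\gamma_*-1}\Pi_h=\pi_0A_h\,\partial_1\cdots\partial_dV(\mathbf 1)
\sum_{1\le q\le\kappa_2/\eps}q^{-\gamma_*}+O(1).
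\end{equation}
This is uniform for complex $R$ near any given correlation matrix. For real
$R$, Lemmas \ref{expo}(e) and \ref{limit} show that the factor in front of the
sum tends to a positive limit that is continuous in $R$. This proves (a).

Let $\mathcal O$ be the open set of correlation matrices with $\gamma_*>1$. The
left side of (\ref{zeta}) is holomorphic in $R$, and bounded uniformly in $h$,
near each point of $\mathcal O$. By Montel's theorem a subsequence converges on
$\mathcal O$ to a real analytic function $\mathcal F$.

The series $\sum_qq^{-\gamma_*}$ tends to infinity as $\gamma_*\downarrow1$. So
(\ref{zeta}) shows that $\mathcal F>0$ at all points of $\mathcal O$ close to a
correlation matrix with $\gamma_*=1$. Every component of $\mathcal O$ contains
such points. Indeed, follow the segment from a point of the component towards
the identity matrix, where $\gamma_*=0$. Thus $\mathcal F$ is not identically
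zero on any component, and its zero set has measure zero. This proves
(\ref{div}). The last claim in (b) follows from Lemma~\ref{expo}(b),(d).

In (c), $\gamma_*$ is continuous and nondecreasing in $\rho$. It is $0$ at
$\rho=0$ and exceeds $1$ at $\rho=\frac12$, which defines $\rho_d$. The
restriction of $\mathcal F$ to $(\rho_d,1)$ is analytic and positive near
$\rho_d$, so its zeros are isolated. Finally, for $\rho>0$,
Lemma~\ref{expo}(b) gives $\gamma_*\ge\lfloor d/2\rfloor\gamma_{\{1,2\}}$.
Hence $\rho_d\to0$.
\end{pf}

\begin{remark}\rm
For $d=3$ the theorem also holds for the call on the maximum. By inclusion and
exclusion, that payoff differs from $f$ by Lipschitz payoffs on at most two
assets, and these give convergence.
\end{remark}

\begin{remark}\rm
The divergence occurs at every point with positive asset prices. However,
(\ref{Apos}) shows that the limit of $A_h$ decays like a Gaussian in the
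variables $\log(S/x_i)$. Far from the corner the effect may therefore be
invisible on grids of practical size.
\end{remark}

\subsection{A stable modification}

Let $\zeta_i(s_i)$ be smooth with values in $[0,1]$, equal to $1$ on $[0,S_i/2]$
and to $0$ near $S_i$. Let $\widehat M$ be the matrix (\ref{M}) with each mixed
term $D_iD_l$ replaced by $(\zeta_iD_i)(\zeta_lD_l)$. The linear boundary
condition is kept. Below, $\|u\|_{(q)}$ is the maximum over $t\le T$ of the
$C^q(\Omega)$ norm in the variables $s_i/S_i$.

\begin{theorem}\label{cure}
For every $d$ and $R$ we have $\|e^{t\widehat M}\|_\infty\le C$ for
$0\le t\le T$. Let $u$ be any solution of {\rm(\ref{BS})} with
$\|u\|_{(4)}<\infty$; it need not satisfy {\rm(\ref{LBC})}. Then for every
$q\ge1$ and every grid point $x$,
\[
|(e^{t\widehat M}f)(x)-u(x,t)|\le Ch^2\|u\|_{(4)}
+C_q\Bigl(h+\max_i\frac{x_i}{S_i}\Bigr)^q\|u\|_{(1)} .
\]
The constants do not change if the $S_i$ are rescaled together with $\varphi_i$
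and $\zeta_i$.
\end{theorem}
\begin{pf}
Let $\ell\ge Kh$. The operator $\zeta\ell D$ is interior, and
$\ell^2\Gamma\,\zeta\ell D-\zeta\ell D'\,\ell^2\Gamma$ is an interior element of
$\D^2$. So (\ref{DZ}) holds for $\zeta D$, with $J_{j,j+1}=\zeta_j\nu_j/2$;
here we use $|\zeta|\le1$. Lemmas \ref{energy} and \ref{smooth} follow for
$\widehat M$.

Choose $\kappa_1$ so small that $\zeta_i=0$ in the layer (\ref{zdef}). Then
$\zeta Dc_k=0$ for all strikes in this layer. Hence Lemma~\ref{calls} holds with
$R_I$ replaced by the identity matrix. The last part of Lemma~\ref{mass} gives
$|(w,\Lambda g)|\le C|f|_\infty$ in (\ref{piece}), and stability follows.

Now let $g$ be a grid function that vanishes on $\Omega'=\prod[0,S_i/4]$. Use
the $(q+1)$-th powers of the weights (\ref{weights}). Each nonzero term
(\ref{piece}) then contains a weight evaluated at a point with $s_i\ge S_i/4$.
Since $y_j-y_{j^*}\ge\log\frac{j+2}{j^*+2}$ for $j\ge j^*$, we obtain
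\begin{equation}\label{off}
|(e^{t\widehat M}g)(x)|\le C_q\bigl(h+\max_ix_i/S_i\bigr)^q\,|g|_\infty .
\end{equation}
For $\ell<Kh$, stability and (\ref{off}) hold because the band matrix
$t\widehat M$ is bounded, also after conjugation with $(1+j_i)^q$.

Let $\chi$ be a smooth cutoff that equals $1$ on $\Omega'$ and is supported in
$\prod[0,S_i/3]$. Then $\chi u$ satisfies the semidiscrete system up to a defect
with two parts. One part is the truncation error, at most $Ch^2\|u\|_{(4)}$. The
other contains derivatives of $\chi$, vanishes on $\Omega'$, and is at most
$C\|u\|_{(1)}$. The function $(1-\chi)u$ also vanishes on $\Omega'$. The
variation of constants formula, stability and (\ref{off}) give the estimate.
\end{pf}

\section{Time discretization}\label{time}

Let $\theta\in[\frac12,1]$ and $\varrho(z)=(1+(1-\theta)z)/(1-\theta z)$. We
apply the $\theta$-method with $N$ steps of size $t/N$. Following Rannacher
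\cite{R84}, the first $N_0$ of these are implicit Euler steps. The solution
operator is $\Phi_N(tM)$, where
\[
\Phi_N(z)=\varrho(z/N)^{N-N_0}(1-z/N)^{-N_0}.
\]

\begin{theorem}\label{theta}
Let $N_0$ be fixed and sufficiently large. There are numbers $\tau_N\to0$,
independent of $h$, $\eta$ and $t\le T$, such that for all large $N$
\[
|(\Phi_N(tM)-e^{tM})f|_\infty\le C\tau_N\Psi(\eta)|f|_\eta .
\]
Theorem~{\rm\ref{stab}} holds for $\Phi_N(tM)$, uniformly in large $N$. The
convergence and divergence statements of Theorems {\rm\ref{conv}} and
{\rm\ref{mincall}} hold whenever $N\to\infty$ as $h\to0$, with no further
relation between the two.
\end{theorem}
\begin{pf}
If $\ell<Kh$, then $\|tM\|_\infty\le C$, and it suffices that $\Phi_N\to\exp$
locally uniformly. Let $\ell\ge Kh$. The numerical range of $tM$ in $\mathcal H$
lies in a fixed sector $\re z\le C-c|z|$. We have
$|\varrho(z)|^2\le1+2\,\re z/|1-\theta z|^2$. On this sector, for large $N$, it
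follows that
\[
|\Phi_N(z)|\le Ce^{-c|z|}\quad(|z|\le N),\qquad
|\Phi_N(z)|\le\Bigl(\frac N{|z|}\Bigr)^{N_0}e^{-cN^2/|z|}\quad(|z|\ge N).
\]
Thus $|\Phi_N(z)|\le C(1+|z|)^{-N_0/2}$. For $N_0>2q_0$, the supremum $\tau_N$
of $(1+|z|)^{q_0}|\Phi_N(z)-e^z|$ over the sector therefore tends to zero.

By Crouzeix's theorem \cite{C07}, the norm of an analytic function of a matrix
is at most $11.08$ times its supremum on the numerical range. Hence
$X_N=\tau_N^{-1}(\Phi_N(tM)-e^{tM})$ satisfies $\|X_N(\ell^2M)^q\|\le C$ for
$q\le q_0$. For a fixed $q_0$, this is the only property of $e^{tM}$ used in
Lemmas \ref{smooth} and \ref{calls}. So these lemmas and (\ref{upper}) hold for
$X_N$. This gives the stated bound. With the decompositions in the proof of
Theorem~\ref{conv}(a), it also gives convergence.

Apply Lemmas \ref{freeze} and \ref{cone} to the family obtained from $X_N$. They
show that time stepping changes the price in (\ref{test}) by $O(\tau_Nh^{p_I})$.
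It changes the sum (\ref{diag}) by $O(\tau_Nh^{1-\gamma_*})$ if $\gamma_*>1$,
and by $O(\tau_N|\log h|)$ if $\gamma_*=1$. So the lower bounds and the
divergence results persist.
\end{pf}

\section{Conclusions}\label{concl}

For the multi-asset Black--Scholes PDE with the linear boundary condition, a
single exponent $\gamma$, which depends only on the correlations, governs both
the growth of the solution operator and the regularity needed for convergence.
Any positive correlation destroys stability in the maximum norm. For Lipschitz
payoffs, the finding of \cite{HV14} that such growth leaves convergence intact
extends to two assets and fails for three. Removing the mixed derivatives near
the far faces gives a stable scheme in every dimension.

Several questions remain. We have not decided whether the logarithm in
(\ref{incl}) is needed, what happens for $\alpha=\gamma>0$, or whether the
exceptional sets in Theorem~\ref{mincall} are empty. We give no rate in
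Theorem~\ref{conv}(a), and we have not measured the size of the effect on
practical grids. ADI time stepping and stochastic volatility models such as
that of Heston are natural next cases.

\end{document}
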